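# Matrix models for the planar Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar Coulomb gas at inverse temperature $\beta$ is the law on $\mathbb C^n$ with density proportional to $\prod_{i<j}|z_i-z_j|^\beta\exp(-\sum|z_i|^2)$. For $\beta=2$ it is the eigenvalue law of Ginibre's matrix. The analogous gas on the real line is, for every $\beta>0$, the eigenvalue law of a tridiagonal matrix with independent entries. We show that this has no counterpart in the plane, and we find another planar gas for which it does. The results are as follows.

(1) If $n\ge2$ and $\beta>2$, no random matrix with independent entries has the planar gas as its eigenvalue law. Nothing is assumed about the laws of the entries or the pattern of zeros.

(2) If $n\ge 2$ and $\beta>0$, a tridiagonal matrix with independent entries and this eigenvalue law exists if and only if $n=2$ and $\beta\le2$.

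(3) If the Gaussian weight is replaced by the field of three fixed charges, the gas is the eigenvalue law of an explicit tridiagonal matrix built from $2n-1$ independent variables. This holds for every $\beta>0$ at which that gas is defined.

## 0. Introduction

**0.1.** For $z\in\mathbb C^n$ put $\Delta(z)=\prod_{i<j}(z_i-z_j)$ and $|z|^2=\sum|z_i|^2$. For $\beta\ge0$ the *Gaussian gas* is the probability measure

$$\kappa^{-1}\,|\Delta(z)|^\beta\, e^{-|z|^2}\,dz, \tag{0.1}$$

where $dz$ is Lebesgue measure and $\kappa$ is a constant. A random complex $n\times n$ matrix is a *model* of a gas if its eigenvalues, listed in uniformly random order, have the law of that gas. A *standard Gaussian* is a complex variable with density $\pi^{-1}e^{-|w|^2}$.

Two cases of (0.1) have classical models. For $\beta=0$ one takes a diagonal matrix of independent standard Gaussians, and for $\beta=2$ a full matrix of them [G]. On the real line, Dumitriu and Edelman [DE] found a tridiagonal model with independent entries for every $\beta>0$. Killip and Nenciu [KN] treated the circle and the interval, with entries that are simple expressions in independent variables. It has been an open problem to do the same in the plane.

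The closest result is due to Mezzadri and Taylor [MT]. Their non-Hermitian tridiagonal matrix has independent entries, and its eigenvalue density contains an arbitrary power of $|\Delta|$. However, the density also contains an extra factor, an integral over eigenvectors. The models of Killip and Kozhan [KK] give gases in the disc with a continuous parameter. There the parameter governs the interaction with image charges, and the power of $|\Delta|$ remains $2$.

**0.2.** Our first theorem shows that there is no model with independent entries for general $\beta$.

**Theorem 0.1.** *Let $n\ge2$ and $\beta>2$. No random matrix with independent entries is a model of the Gaussian gas.*

See Theorem 2.4. The entries may have different laws and may be constant, and no moments or densities are assumed. Ginibre's matrix shows that the condition $\beta>2$ cannot be weakened to $\beta\ge 2$.

For tridiagonal matrices we decide every case.

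**Theorem 0.2.** *Let $n\ge2$ and $\beta>0$. The Gaussian gas has a tridiagonal model with independent entries if and only if $n=2$ and $\beta\le2$.*

This follows from Theorems 2.4, 3.3 and 4.1. In particular, for $n\ge3$ no choice of laws for the entries can turn a matrix of the shape used in [MT] into a model of (0.1).

**0.3.** The answer changes if the particles are confined by fixed charges at $0$, $1$ and $\infty$. Consider the measure

$$|\Delta(z)|^\beta\prod_{i=1}^n|z_i|^{2s-2}\,|1-z_i|^{2t-2}\,dz. \tag{0.2}$$

Its total mass is the complex Selberg integral of Dotsenko–Fateev [DF] and Aomoto [A]. For $\beta>0$ it is finite exactly when

$$s>0,\qquad t>0,\qquad s+t+\tfrac12\beta(n-1)<1. \tag{0.3}$$

Thus $\beta$ is at most of order $1/n$. This is the high temperature regime, studied for other potentials in [AB].

If $\sigma,\tau>0$ and $\sigma+\tau<1$, let $B(\sigma,\tau)$ be the probability law on $\mathbb C$ with density proportional to $|w|^{2\sigma-2}|1-w|^{2\tau-2}$.

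**Theorem 0.3.** *Let $\beta>0$, assume (0.3), and put $c=\beta/4$. Let $p_1,\dots,p_{2n-1}$ be independent, with*

$$p_{2k-1}\sim B\big(s+(n-k)c,\ t+(n-k)c\big),\qquad p_{2k}\sim B\big((n-k)c,\ s+t+(n-k-1)c\big). \tag{0.4}$$

*Put $p_0=\zeta_0=0$ and $\zeta_k=(1-p_{k-1})p_k$. Let $J$ be the tridiagonal matrix with*

$$J_{kk}=\zeta_{2k-2}+\zeta_{2k-1},\qquad J_{k,k+1}=1,\qquad J_{k+1,k}=\zeta_{2k-1}\zeta_{2k}. \tag{0.5}$$

*Then $J$ is a model of the normalized measure (0.2).*

See Theorem 5.2. The change of variables is that of [KN], written in canonical moments [DS]. It is birational, and so it can be used over $\mathbb C$.

**0.4.** One case is not decided here. For $n\ge3$ and $0<\beta<2$, we do not know whether the Gaussian gas has a model with independent entries that is not tridiagonal.

## 1. Preliminaries

**1.1.** The letters $C$ and $\epsilon$ denote positive constants that may change from line to line. They may depend on $n$, $\beta$ and the laws of the entries.

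Since $\Delta$ is invariant under translation, the sum $\sum z_i$ under (0.1) is $\sqrt n$ times a standard Gaussian. Since $\Delta$ is homogeneous, $|z|^2$ has a Gamma law. Hence for some $N$,

$$\mathbb P(|z|\ge R)\le CR^Ne^{-R^2}\qquad(R\ge1). \tag{1.1}$$

Let $\mathcal P\cong\mathbb C^n$ be the space of monic polynomials of degree $n$, with Lebesgue measure in the coefficients. The map $z\mapsto\prod(x-z_i)$ has complex Jacobian $\pm\Delta$. So if the eigenvalues of a matrix have density proportional to $|\Delta|^\beta\prod W(z_i)$, then its characteristic polynomial has density proportional to

$$|\Delta(z)|^{\beta-2}\prod W(z_i). \tag{1.2}$$

**1.2.** Write $\|X\|$ for the Frobenius norm. If $X$ has eigenvalues $z_1,\dots,z_n$, its departure from normality is

$$d(X)=\|X\|^2-|z|^2 .$$

In a Schur basis $X=\Lambda+Q$, with $\Lambda$ diagonal and $Q$ strictly upper triangular, and then $d(X)=\|Q\|^2$. The following facts are standard. The first bound in (b) is due, in sharp form, to László [L].

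**Lemma 1.1.** *(a) One has $\|[X,X^*]\|^2\le16\,\|X\|^2\,d(X)$.*

*(b) If $X=X_0+E$ with $X_0$ normal, then $d(X)\le C\|E\|^2$. Moreover, the eigenvalues of $X$ and $X_0$ can be paired so that paired eigenvalues differ by at most $C\|E\|$.*

**Proof.** Part (a) follows from $[X,X^*]=[\Lambda,Q^*]+[Q,X^*]$.

For (b), use a Schur basis of $X$. The strictly lower triangular part of $X_0$ has norm at most $\|E\|$. When a normal matrix is split into $2\times2$ blocks with square diagonal blocks, its two off-diagonal blocks have equal norms. Summing over the $n-1$ splittings, the strictly upper triangular part of $X_0$ has norm at most $\sqrt{n-1}\,\|E\|$.

Thus $\|Q\|\le C\|E\|$ and $\|\Lambda-X_0\|\le C\|E\|$. The last assertion follows from the Hoffman–Wielandt inequality [HW]: the eigenvalues of two normal matrices can be paired so that the $\ell^2$ norm of the differences is at most the norm of the difference of the matrices. QED

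## 2. The diagonal of a model and the bound $\beta\le2$

**2.1.** Write a random matrix as $X=\operatorname{diag}(a_1,\dots,a_n)+Y$, where $Y$ has zero diagonal. Call $X$ *split* if $a_1,\dots,a_n,Y$ are mutually independent. The entries of $Y$ may depend on one another.

**Proposition 2.1.** *If $X$ is a split model of the Gaussian gas, then every $a_i$ is a standard Gaussian.*

**Proof.** Fix $\theta\in\mathbb C$ with $|\theta|=1$. The sum of the independent real variables $\operatorname{Re}(\bar\theta a_i)$ is $\operatorname{Re}(\bar\theta\operatorname{tr}X)$, which is normal with variance $n/2$. By Cramér's theorem [C], independent summands of a normal variable are normal or constant. Let $\operatorname{Re}(\bar\theta a_i)$ have mean $m_i$ and variance $v_i/2$. Then $\sum v_i=n$.

Fix $i$. Let $r$ and $r'$ be the $i$th row and column of $X$ with $a_i$ deleted, and let $X'$ be the complementary principal submatrix. Choose $K$ so that the event

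$$\|r\|,\ \|r'\|,\ \|X'\|\le K$$

has positive probability. This event is independent of $a_i$. On it, if $|a_i|$ is large and $|x-a_i|\le1$, then

$$|r(x-X')^{-1}r'|\le 2K^2/|a_i|<1 .$$

By Rouché's theorem, $x-a_i-r(x-X')^{-1}r'$ has a zero within $2K^2/|a_i|$ of $a_i$. This zero is an eigenvalue of $X$. Hence, by (1.1), for large $R$,

$$\mathbb P\big(\operatorname{Re}(\bar\theta a_i)\ge R\big)\le C\,\mathbb P\big(|z|\ge R-2K^2/R\big)\le CR^Ne^{-R^2}. \tag{2.1}$$

If $v_i>0$, the left side is at least $\epsilon R^{-1}\exp(-(R-m_i)^2/v_i)$. Therefore $v_i\le1$. Since $\sum v_i=n$, all $v_i$ equal $1$. Now (2.1) gives $m_i\le0$, and replacing $\theta$ by $-\theta$ gives $m_i=0$. As $\theta$ was arbitrary, $a_i$ is a standard Gaussian. QED

**2.2.** For a fixed matrix $Y$ with zero diagonal, define

$$f_Y:\mathbb C^n\to\mathcal P,\qquad f_Y(a)=\det\big(x-\operatorname{diag}(a)-Y\big).$$

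Friedland [F] proved that $f_Y$ is surjective. We recall the reason, because we need a uniform bound.

Suppose that the absolute row sums of $Y$ are at most $K$. Consider the union of the discs of radius $K$ centred at the $a_i$. By Gershgorin's theorem, each of its components contains a root of $f_Y(a)$. So if all roots have modulus at most $\rho$, then

$$|a_i|\le\rho+2nK\qquad(i=1,\dots,n). \tag{2.2}$$

Thus $f_Y$ is a proper polynomial map between affine spaces of the same dimension, and such a map is surjective.

**Proposition 2.2.** *Let $X$ be split. Assume that each $a_i$ has a density that is bounded below by a positive constant on every compact set. Then for every compact $L\subset\mathcal P$ there is $\epsilon>0$ such that*

$$\mathbb P\big(\det(x-X)\in A\big)\ge\epsilon\operatorname{vol}(A)\qquad\text{for all Borel } A\subset L. \tag{2.3}$$

**Proof.** Choose $K$ so that, with positive probability, the absolute row sums of $Y$ are at most $K$. For such $Y$, (2.2) places $f_Y^{-1}(L)$ in a fixed ball. On that ball the complex Jacobian of $f_Y$ is bounded, uniformly in $Y$. By surjectivity and the area formula,

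$$\operatorname{vol}(A)\le\int_{f_Y^{-1}(A)}|\det f_Y'|^2\,da\le C\operatorname{vol}\big(f_Y^{-1}(A)\big).$$

The density of $a$ is bounded below on the ball, and $a$ is independent of $Y$. Integrating over $Y$ gives (2.3). QED

**Theorem 2.3.** *Let $n\ge2$ and let $X$ be as in Proposition 2.2. If the eigenvalues of $X$ have density proportional to $|\Delta|^\beta\prod W(z_i)$, with $W$ locally bounded, then $\beta\le2$.*

**Proof.** If $\beta>2$, the density (1.2) tends to zero at the polynomial $x^n$. This contradicts (2.3) when $A$ is a small ball about $x^n$. QED

Proposition 2.1 and Theorem 2.3 together give

**Theorem 2.4.** *If $n\ge2$ and $\beta>2$, the Gaussian gas has no split model. In particular it has no model with independent entries.*

**Remark 2.5.** Grobe and Haake [GH] argued that cubic level repulsion, which corresponds to $\beta=2$, is generic for non-Hermitian matrices. Theorem 2.3 says that an independent diagonal as in Proposition 2.2 prevents anything stronger. The real symmetric models of [DE] escape this argument because the real analogue of $f_Y$ is not surjective.

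## 3. Tridiagonal models of order at least three

**3.1.** In this section $n\ge3$ and $\beta>0$. The characteristic polynomial of a tridiagonal matrix $X$ depends only on the diagonal entries $a_k$ and the products $u_k=X_{k,k+1}X_{k+1,k}$. Assume, for a contradiction, that $X$ is a model of the Gaussian gas and that

$$a_1,\dots,a_n,\ u_1,\dots,u_{n-1}\quad\text{are independent.} \tag{3.1}$$

Choose measurable square roots $b_k$ of the $u_k$. Replace $X$ by the complex symmetric tridiagonal matrix with $X_{k,k+1}=X_{k+1,k}=b_k$. Then

$$\|X\|^2=|a|^2+2\sum|b_k|^2 .$$

By Proposition 2.1 the $a_i$ are standard Gaussians.

Let $\nu_k$ be the law of $b_k$ multiplied by the function $e^{2|b|^2}$. Let $E\subset\mathbb C^n$ be a Borel set invariant under permutations. Computing the expectation of $e^{|z|^2}1_E(z)$ in two ways gives

$$\kappa^{-1}\int_E|\Delta|^\beta\,dz=\pi^{-n}\int 1_E\big(z(X)\big)\,e^{-d(X)}\,da\prod_k\nu_k(db_k). \tag{3.2}$$

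We use (3.2) twice. Spectra with one or two large eigenvalues will bound the growth of the $\nu_k$. Spectra near a large regular polygon will show that this growth is insufficient.

For $r\ge1$ put

$$T_k(r)=\int_{1+|b|\le r}\frac{\nu_k(db)}{1+|b|}.$$

**Lemma 3.1.** *One has*

$$T_k(r)\le C\,r^{\beta(n-1)}. \tag{3.3}$$

*If $n\ge4$, one also has*

$$T_1(r_1)\,T_3(r_3)\le C\,(r_1r_3)^{\beta(n-1)}\min(r_1,r_3)^{-\beta}. \tag{3.4}$$

**Proof.** Let $M$ be a single index or the set $\{1,3\}$, and fix $r_k\ge1$ for $k\in M$. Choose $K$ with $\nu_j(|b|\le K)>0$ for all $j$. We restrict the right side of (3.2) to the following region.

- If $j\notin M$, then $|b_j|\le K$.
- If $i$ is neither $k$ nor $k+1$ for any $k\in M$, then $|a_i|\le1$.
- If $k\in M$, write $b_k=\theta|b_k|$ with $|\theta|=1$. We require $1+|b_k|\le r_k$ and

$$a_k=\theta e^{i\varphi}\rho,\qquad r_k\le\rho\le2r_k,\qquad|\varphi|\le\frac1{1+|b_k|},\qquad\Big|a_{k+1}-\theta e^{i\varphi}\frac{|b_k|^2}{\rho}\Big|\le1 .$$

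For fixed $b_k$, the allowed pairs $(a_k,a_{k+1})$ have volume $3\pi r_k^2/(1+|b_k|)$.

On this region $X=X_0+E'$ with $\|E'\|\le C$. Here $X_0$ is zero except for the blocks

$$\theta e^{i\varphi}\begin{pmatrix}\rho&|b_k|\\ |b_k|&|b_k|^2/\rho\end{pmatrix},\qquad k\in M,$$

in rows and columns $k,k+1$. We have used $|b_k|\,|e^{i\varphi}-1|\le1$. Each block is normal of rank one, and its nonzero eigenvalue has modulus at most $3r_k$.

By Lemma 1.1(b), $d(X)\le C$. Also, $X$ has one eigenvalue of modulus at most $Cr_k$ for each $k\in M$, and its remaining eigenvalues have modulus at most $C$. Let $E$ be the set of all spectra of this kind. Then (3.2) gives

$$\prod_{k\in M}r_k^2\,T_k(r_k)\le C\int_E|\Delta|^\beta\,dz .$$

The volume of $E$ is at most $C\prod_{k\in M}r_k^2$. If $M=\{k\}$, then $|\Delta|\le Cr_k^{n-1}$ on $E$. If $M=\{1,3\}$, then $|\Delta|\le C\max(r_1,r_3)^{n-1}\min(r_1,r_3)^{n-2}$ on $E$. These bounds give (3.3) and (3.4). QED

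In particular, $\nu_k(|b|\le r)$ grows at most polynomially in $r$.

**3.2.** For a complex symmetric tridiagonal matrix, direct multiplication gives

$$[X,X^*]_{k,k+1}=2i\operatorname{Im}\big((a_k-a_{k+1})\bar b_k\big),\qquad[X,X^*]_{k,k+2}=2i\operatorname{Im}\big(b_k\bar b_{k+1}\big). \tag{3.5}$$

It is well known that an irreducible normal tridiagonal matrix has collinear eigenvalues (compare [FM]). We need a quantitative form of this.

Fix a compact set $U\subset\mathbb C^n$ with nonempty interior, invariant under permutations, such that no three coordinates of a point of $U$ lie on a real line. A small neighbourhood of the orderings of a regular $n$-gon will do.

**Lemma 3.2.** *For each $K$ there is $\epsilon>0$ with the following property. If $X$ is complex symmetric and tridiagonal, $\|X\|\le K$, and the spectrum of $X$ lies in $U$, then*

$$\|[X,X^*]\|\ge\epsilon\,|b_kb_{k+1}|\qquad(1\le k\le n-2).$$

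**Proof.** If not, there are an index $k$ and a convergent sequence of such matrices along which $b_kb_{k+1}\ne0$ and $\|[X,X^*]\|=o(|b_kb_{k+1}|)$. Let $X_\infty$ be the limit. Its spectrum lies in $U$.

Let $I$ be the largest interval of indices that contains $k$ and $k+1$ and has the property that $b_j$ has a nonzero limit for every other $j\in I$. All $b_j$ are bounded, so

$$\|[X,X^*]\|=o(|b_j|)\quad(j\in I),\qquad\|[X,X^*]\|=o(|b_jb_{j+1}|)\quad(j,j+1\in I).$$

After passing to a subsequence, $b_j/|b_j|$ converges to some $\theta_j$ for each $j\in I$. By the second formula in (3.5), the $\theta_j$ all equal $\pm\theta$ for a single $\theta$. By the first formula, the limit of $a_j-a_{j+1}$ lies in $\mathbb R\theta$ for each $j\in I$.

Consider the principal block of $X_\infty$ on the indices $j,j+1$ with $j\in I$. It is a scalar matrix plus $\theta$ times a real symmetric matrix. It has size at least three, and it is a direct summand of $X_\infty$ because $I$ is maximal. So $X_\infty$ has three collinear eigenvalues, contrary to the choice of $U$. QED

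**Theorem 3.3.** *Let $n\ge3$ and $\beta>0$. No tridiagonal matrix satisfying (3.1) is a model of the Gaussian gas.*

**Proof.** Put $\gamma=\beta n(n-1)/2$ and apply (3.2) to $E=RU$, with $R$ large. The left side is a positive constant times $R^{2n+\gamma}$. We bound the right side from above.

Let $K^2=2\max_U|z|^2$. If $\|X\|>KR$ and the spectrum lies in $RU$, then $d(X)\ge\|X\|^2/2$. Since the $\nu_k$ have polynomial growth, these matrices contribute at most a constant.

Suppose that $\|X\|\le KR$. Lemma 1.1(a), formula (3.5), and Lemma 3.2 applied to $X/R$ give

$$d(X)\ge\frac{\epsilon}{R^2}\Big(\sum_k\big(\operatorname{Im}((a_k-a_{k+1})\bar b_k)\big)^2+\sum_k|b_kb_{k+1}|^2\Big).$$

Integrate over $a$, using $a_1$ and the differences $a_k-a_{k+1}$ as coordinates. Each coordinate lies in a disc of radius $2KR$. The coordinate $a_1$ contributes at most $CR^2$, and the $k$th difference contributes at most $CR^2/(1+|b_k|)$. After dividing by $R^{2n}$ we obtain

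$$R^\gamma\le C+C\int_{|b_k|\le KR}\exp\Big(-\frac{\epsilon}{R^2}\sum_k|b_kb_{k+1}|^2\Big)\prod_k\frac{\nu_k(db_k)}{1+|b_k|}. \tag{3.6}$$

Choose $\eta>0$ with $(1+\eta)(\gamma-\beta)<\gamma$, and put $S=R^{1+\eta}$. Suppose that $(1+|b_k|)(1+|b_{k+1}|)>S/4$ for some $k$. Then $|b_kb_{k+1}|\ge S/8$ when $R$ is large, so the exponential in (3.6) is at most $\exp(-\epsilon R^{2\eta})$. By polynomial growth, this part of the integral tends to zero.

On the remaining part, let $r_k\ge1$ be the power of $2$ with $r_k/2<1+|b_k|\le r_k$. Then

$$r_kr_{k+1}\le S\qquad(1\le k\le n-2), \tag{3.7}$$

and in particular every $r_k\le S$. There are at most $C(\log R)^{n-1}$ such sequences. Hence

$$R^\gamma\le C+C(\log R)^{n-1}\max\prod_{k=1}^{n-1}T_k(r_k), \tag{3.8}$$

where the maximum is over sequences satisfying (3.7). We claim that this maximum is at most $CS^{\gamma-\beta}$.

If $n$ is odd, group the $n-1$ indices into consecutive pairs. Then $\prod r_k\le S^{(n-1)/2}$, and (3.3) gives

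$$\prod T_k(r_k)\le CS^{\beta(n-1)^2/2}=CS^{\gamma-\beta(n-1)/2}\le CS^{\gamma-\beta}.$$

If $n$ is even, choose $j\in\{1,3\}$ with $r_j=\min(r_1,r_3)$. The indices other than $j$ fall into consecutive pairs, so $\prod r_k\le S^{n/2-1}r_j$. Apply (3.4) to the indices $1,3$ and (3.3) to the others. This gives

$$\prod T_k(r_k)\le C\big(S^{n/2-1}r_j\big)^{\beta(n-1)}r_j^{-\beta}\le CS^{\beta(n-1)(n/2-1)+\beta(n-2)}=CS^{\gamma-\beta}.$$

The claim is proved. By the choice of $\eta$, (3.8) now fails for large $R$. QED

## 4. Models of order two

**4.1.** For two particles the bound $\beta\le2$ is the only obstruction. It is enough to multiply one entry of Ginibre's matrix by an independent random factor.

**Theorem 4.1.** *Let $0<\beta\le2$, and let $g_1,\dots,g_4$ be independent standard Gaussians. There is a random variable $V$ with values in $[0,1]$, independent of the $g_i$, such that*

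$$X=\begin{pmatrix}g_1&\sqrt V\,g_3\\ g_4&g_2\end{pmatrix}$$

*is a model of the Gaussian gas with $n=2$.*

**Proof.** For $\beta=2$ take $V=1$. Otherwise put $\alpha=\beta/2\in(0,1)$, and let $w=(z_1-z_2)^2/2$.

Under the gas, $w$ is independent of $z_1+z_2$, is rotation invariant, and satisfies $\mathbb E|w|^{2k}=(1+\alpha)_{2k}$. Here $(x)_m$ is the rising factorial. For the matrix $X$, the trace has the correct law and is independent of

$$w=\xi^2+2\sqrt V\,g_3g_4,\qquad\xi=(g_1-g_2)/\sqrt2 .$$

This variable is also rotation invariant. In both cases $|w|$ has an exponential moment, so it suffices to match the moments $\mathbb E|w|^{2k}$.

For a rotation invariant variable $w$, put

$$G_w(y)=\sum_{k\ge0}\frac{\mathbb E|w|^{2k}}{(k!)^2}\Big(\frac y4\Big)^k .$$

The binomial theorem shows that $G$ is multiplicative on sums of independent rotation invariant variables. The variable $\xi^2$ has $G=(1-y)^{-1/2}$, and $2\sqrt V g_3g_4$ has $G=\mathbb E(1-yV)^{-1}$. For the gas, Euler's transformation gives

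$$G={}_2F_1\Big(\tfrac{1+\alpha}2,1+\tfrac\alpha2;1;y\Big)=(1-y)^{-\frac12-\alpha}\,{}_2F_1\Big(\tfrac{1-\alpha}2,-\tfrac\alpha2;1;y\Big).$$

Expanding by the binomial series shows that the last hypergeometric function equals $\frac1\pi\int_0^\pi(1+\sqrt y\cos\vartheta)^\alpha\, d\vartheta$. So we need $\mathbb E(1-yV)^{-1}=\phi(y)$, where

$$\phi(y)=(1-y)^{-\alpha}\,\frac1\pi\int_0^\pi(1+\sqrt y\cos\vartheta)^\alpha\,d\vartheta .$$

The function $\phi$ is holomorphic off $[1,\infty)$ and real on $(-\infty,1)$. It is $O(|y|^{-\alpha/2})$ at infinity and $O(|1-y|^{-\alpha})$ at $1$.

Let $y$ tend to $x>1$ from the upper half plane. The first factor has argument $\pi\alpha$. The integrand has argument $0$ where $1+\sqrt x\cos\vartheta>0$, and argument $-\pi\alpha$ where this quantity is negative. Hence

$$h(x):=\operatorname{Im}\phi(x+i0)=\frac{\sin\pi\alpha}{\pi(x-1)^\alpha}\int_0^\pi(1+\sqrt x\cos\vartheta)_+^\alpha\,d\vartheta>0 .$$

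Cauchy's formula gives

$$\phi(y)=\int_1^\infty\frac1{1-y/x}\,\frac{h(x)\,dx}{\pi x}.$$

Since $\phi(0)=1$, the measure $h(x)\,dx/(\pi x)$ is a probability measure on $(1,\infty)$. Let $1/V$ have this law. QED

## 5. The gas with three fixed charges

**5.1.** Let $J=J(p)$ be the matrix (0.5), for the moment with arbitrary $p\in\mathbb C^{2n-1}$. Put

$$a_k=J_{kk},\qquad u_k=J_{k+1,k},\qquad m_j=(J^j)_{11},\qquad H=\det(m_{i+j})_{0\le i,j<n}.$$

Let $m=(m_1,\dots,m_{2n-1})$. The following identities are classical [DS].

**Lemma 5.1.** *The map $p\mapsto m$ is birational, and*

$$\det\frac{\partial m}{\partial p}=\prod_{j=1}^{2n-2}\big(p_j(1-p_j)\big)^{2n-1-j},\qquad H=\prod_{k=1}^{n-1}u_k^{\,n-k}, \tag{5.1}$$

$$\det J=\prod_{k=1}^n(1-p_{2k-2})\,p_{2k-1},\qquad\det(1-J)=\prod_{k=1}^n(1-p_{2k-2})(1-p_{2k-1}). \tag{5.2}$$

**Proof.** Expand $(J^j)_{11}$ as a sum over closed walks. Then $m_{2k-1}-a_ku_1\cdots u_{k-1}$ depends only on $p_1,\dots,p_{2k-2}$, and $m_{2k}-u_1\cdots u_k$ depends only on $p_1,\dots,p_{2k-1}$. So $m_j$ depends only on $p_1,\dots,p_j$. It is affine in $p_j$, with coefficient

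$$\zeta_1\cdots\zeta_{j-1}(1-p_{j-1})=\prod_{i<j}p_i(1-p_i).$$

This proves birationality and the formula for the Jacobian.

The matrix $(m_{i+j})$ is the product of the matrix with rows $e_1^TJ^i$ and the matrix with columns $J^je_1$. These are triangular, with diagonal entries $1$ and $u_1\cdots u_j$ respectively. This gives the formula for $H$.

Next, $J$ is the product of two bidiagonal matrices. The first is unit lower triangular with subdiagonal entries $\zeta_{2k}$. The second has diagonal entries $\zeta_{2k-1}$ and superdiagonal entries $1$. This gives $\det J$.

Finally, replacing every $p_{2k-1}$ by $1-p_{2k-1}$ changes $a_k$ to $1-a_k$ and preserves $u_k$. This gives $\det(1-J)$. QED

**5.2.** For generic $p$, the eigenvalues $z_i$ of $J$ are distinct, as one sees by setting all $p_{2k}=0$. Let $q_i$ be the $(1,1)$ entry of the spectral projection belonging to $z_i$. Then

$$m_j=\sum_iq_iz_i^j,\qquad\sum_iq_i=1,\qquad H=\Delta(z)^2\prod_iq_i. \tag{5.3}$$

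When $H\ne0$, the numbers $m_j$ determine the pairs $(z_i,q_i)$ up to order. Indeed, $\prod(x-z_i)$ is the unique monic polynomial of degree $n$ orthogonal to $1,x,\dots,x^{n-1}$ for the functional $x^j\mapsto m_j$. By the confluent Vandermonde determinant,

$$\det\frac{\partial m}{\partial(z_1,\dots,z_n,q_1,\dots,q_{n-1})}=\pm\,\Delta(z)^4\prod_{i=1}^nq_i. \tag{5.4}$$

Thus, outside sets of measure zero, $p$, $m$ and the unordered pairs $(z_i,q_i)$ are three systems of coordinates on the same space.

**Theorem 5.2.** *Let $\beta>0$, assume (0.3), and let $p$ have the law (0.4), with $c=\beta/4$. Then $z$ and $q$ are independent. The law of $z$ is the normalized measure (0.2). The vector $q$ has density proportional to $\prod|q_i|^{2c-2}$ on the hyperplane $\sum q_i=1$.*

**Proof.** In each law in (0.4), the two parameters are positive and their sum is at most $s+t+2(n-1)c<1$. So these laws are defined.

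Consider the measure

$$|H|^{2c-4}\,|\det J|^{2s-2}\,|\det(1-J)|^{2t-2}\,dm. \tag{5.5}$$

The real Jacobian of a holomorphic map is the squared modulus of its complex Jacobian. By Lemma 5.1, in the coordinates $p$ the density of (5.5) is therefore a product of powers of $|p_j|^2$ and $|1-p_j|^2$. The exponents are

$$\begin{aligned}
|p_{2k-1}|^2:&\quad(c-2)(n-k)+(s-1)+(2n-2k)=s+(n-k)c-1,\\
|1-p_{2k-1}|^2:&\quad(c-2)(n-k)+(t-1)+(2n-2k)=t+(n-k)c-1,\\
|p_{2k}|^2:&\quad(c-2)(n-k)+(2n-2k-1)=(n-k)c-1,\\
|1-p_{2k}|^2:&\quad(c-2)(n-k-1)+(s+t-2)+(2n-2k-1)=s+t+(n-k-1)c-1 .
\end{aligned}$$

So (5.5) is a constant multiple of the law (0.4).

By (5.3) and (5.4), in the coordinates $(z,q)$ the measure (5.5) is a constant multiple of

$$|\Delta(z)|^{4c}\prod_i|z_i|^{2s-2}|1-z_i|^{2t-2}\,dz\ \cdot\ \prod_i|q_i|^{2c-2}\,dq .$$

This is a product measure, and its first factor is (0.2). QED

**Remark 5.3.** The proof shows that (0.3) suffices for (0.2) to have finite mass. It is also necessary, as one sees by letting one particle tend to $0$, $1$ or $\infty$ with the others fixed. So Theorem 5.2 covers every $\beta>0$ for which this gas exists.
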